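\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\divergence}{div}

\begin{document}

\title[Surface-order fluctuations and the jump]{Surface-Order Fluctuations of Point Processes and the Jump of BV Functions}
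\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antezana, Levi, Marzo and Ortega-Cerd\`a showed that the $L^2$-jump of a bounded BV function governs the variance of its linear statistic, for isotropic hyperuniform processes whose structure function is bounded, continuous and asymptotic to a power at the origin. We determine the range of validity of their surface-order formula.

For an arbitrary stationary isotropic point process with local second moments in dimension $d\ge2$, we prove a dichotomy. Either the number variance exceeds surface order for some window of finite perimeter, or the spectral measure is absolutely continuous and the formula holds for every bounded BV function. Under mild conditions at the origin and at infinity, we give an explicit spectral criterion that separates the two cases.

The underlying Fourier formula is proved for multipliers that need not be radial and are only measurable in the radial variable. We also characterize the unbounded BV functions for which it holds.
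\end{abstract}

\maketitle

\section{Introduction and main results}

We write $\BV(\R^d)$ for the space of real integrable functions whose gradient $Du$ is a finite measure, and $\|u\|_{\BV}=|Du|(\R^d)$. A Caccioppoli set is a Borel set $E$ with $\chi_E\in\BV(\R^d)$. It has finite measure, and $\Per(E)=\|\chi_E\|_{\BV}$. If $J_u$ is the jump set of $u$, with normal $\nu_u$ and one-sided values $u^\pm$, the $L^2$-jump of $u$ is
\[
\cJ(u)=\int_{J_u}(u^+-u^-)^2\,d\cH^{d-1}.
\]
In particular $\cJ(\chi_E)=\Per(E)$. The facts about BV functions that we use are listed in Appendix~\ref{app}. Our Fourier transform is $\widehat u(\omega)=\int e^{-2\pi i x\cdot\omega}u(x)\,dx$.

This paper asks for which functions and which point processes the variance of a linear statistic is asymptotically given by the jump. We present the analytic result first and its probabilistic consequences afterwards.

\subsection{Fourier formulas for the jump}
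For a Borel function $s$ on $\R^d$, set
\[
\cE^s_R(u)=R\int_{\R^d}|\widehat u(\omega)|^2s(\omega/R)\,d\omega .
\]
Functions on $(0,\infty)$ are identified with radial functions on $\R^d$. Beretti and Gennaioli \cite{BG} found the limit of $\cE_R^s(u)$ for $s(t)=t^2\chi_{[0,1]}(t)$, and their formula was extended as follows.

\begin{known}[{\cite[Theorem 1.1]{ALMO}}]\label{teoA}
Let $s:[0,\infty)\to\R$ be bounded and continuous, with $s(t)=t^\alpha+o(t^\alpha)$ at the origin for some $\alpha>1$. For $u\in\BV(\R^d)\cap L^\infty(\R^d)$,
\[
\lim_{R\to\infty}\cE_R^s(u)=\frac{\cJ(u)}{2\pi^2}\int_0^\infty\frac{s(t)}{t^2}\,dt .
\]
\end{known}

When $s$ is not radial, the right-hand side has to be replaced by
\[
\cJ_s(u)=\int_{J_u}(u^+-u^-)^2\,c_s(\nu_u)\,d\cH^{d-1},
\qquad c_s(\nu)=\frac1{4\pi^2}\int_{\R}\frac{s(t\nu)}{t^2}\,dt .
\]
A \emph{weight} is a Borel function $\sigma:(0,\infty)\to[0,\infty)$. We call it \emph{admissible} if there is $C$ such that
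\[
\int_{\R^d}|\widehat{\chi_E}(\omega)|^2\sigma(|\omega|)\,d\omega\le C\Per(E)
\quad\text{for all Caccioppoli sets }E,
\]
and we call it a \emph{Dini weight} if
\[
\|\sigma\|_D=\sum_{j\in\Z}2^{-j}\sup_{2^j\le t<2^{j+1}}\sigma(t)<\infty .
\]
Dini weights are admissible, and admissible weights satisfy $\int_0^\infty\sigma(t)t^{-2}dt<\infty$; see Section~\ref{sec:weights}. For $s$ as in Theorem~\ref{teoA}, $|s|$ is a Dini weight.

Boundedness of $u$ will be replaced by a uniform integrability condition on the increments $\Delta_hu=u(\cdot+h)-u$:
\begin{equation}\tag{U}\label{U}
\lim_{k\to\infty}\ \limsup_{h\to0}\ \frac1{|h|}\int_{\{|\Delta_hu|>k\}}|\Delta_hu|^2\,dx=0 .
\end{equation}

\begin{teo}\label{fourier}
Let $d\ge1$ and $u\in\BV(\R^d)$. Let $s:\R^d\to\R$ be a Borel function such that $\theta\mapsto s(t\theta)$ is continuous on $\mathbb S^{d-1}$ for almost every $t>0$, and $|s(\omega)|\le\sigma(|\omega|)$ for a weight $\sigma$. Then
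\begin{equation}\label{formula}
\lim_{R\to\infty}\cE_R^s(u)=\cJ_s(u)
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[i)] $\sigma$ is admissible and $u$ is bounded;
\item[ii)] $\sigma$ is a Dini weight and $u$ satisfies \eqref{U}. In this case $\cJ(u)<\infty$.
\end{enumerate}
Condition \eqref{U} is also necessary:
\begin{enumerate}
\item[iii)] If $\cJ(u)<\infty$ and \eqref{formula} holds for a single weight $s$ with $0<\int_0^\infty s(t)t^{-2}dt<\infty$, then $u$ satisfies \eqref{U}.
\end{enumerate}
\end{teo}

For radial $s$ the continuity assumption is empty. For radial $s\ge0$ and $d\ge 2$, admissibility is necessary as well, by the proof of Theorem~\ref{dichotomy} below.

Direction-dependent limits for difference quotients of bounded BV functions are known from the work of Poliakovsky \cite{Pol}. Hashash and Poliakovsky \cite{HP} obtained jump formulas for functions in $\BV\cap B^{1/p}_{p,\infty}$.

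\begin{rem}
By Chebyshev's inequality, \eqref{U} holds in $\BV\cap B^{1/p}_{p,\infty}$ for every $p>2$. These spaces contain $\BV\cap\mathrm{BMO}$, since the Littlewood--Paley pieces of such a function are $O(2^{-j})$ in $L^1$ and $O(1)$ in $L^\infty$.

On the other hand, let $d\ge2$ and let $u$ be $|x|^{-(d-1)/2}$ times a smooth cutoff equal to one near the origin. Then $u\in W^{1,1}\cap L^2$, and integration over $|x|<|h|/10$ shows that \eqref{U} fails. So, by iii), the heat kernel form of \eqref{formula}, which is quoted in \cite{BG} from \cite{MPPP} for $\BV\cap L^2$, needs an additional hypothesis. This does not affect the formulas of \cite{BG} for bounded functions.
\end{rem}

\subsection{Hyperuniform point processes}
Let $\cX$ be a stationary point process, or more generally a stationary random measure, with $\mathbb E[\cX(B)^2]<\infty$ for bounded $B$. Its spectral measure $\cS$ is the symmetric positive Radon measure determined by
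\begin{equation}\label{var}
\Var\cX(u)=\int_{\R^d}|\widehat u|^2\,d\cS ,\qquad u\in C_c^\infty(\R^d);
\end{equation}
see \cite[Section 8.2]{DVJ}. We write $\cX_L(u)=\cX(u(\cdot/L))$. If $\cS=s(\omega)\,d\omega$, we call $s$ the structure function.

\begin{known}[{\cite{ALMO}}]\label{teoB}
Let $\cX$ be isotropic, with a structure function as in Theorem~\ref{teoA}. For $u\in\BV(\R^d)\cap L^\infty(\R^d)$,
\begin{equation}\label{law}
\lim_{L\to\infty}\frac{\Var\cX_L(u)}{L^{d-1}}=\frac{\cJ(u)}{2\pi^2}\int_0^\infty\frac{s(t)}{t^2}\,dt .
\end{equation}
\end{known}

Related asymptotics were proved by Sodin, Wennman and Yakir \cite{SWY} for planar isotropic processes and rectifiable Jordan domains, and by Krishnapur and Yogeshwaran \cite{KY} for $C^1$ domains, without isotropy. These are sufficient conditions, which require some decay of correlations or regularity of the spectrum. For lattices, the growth of the variance is known to depend on the shape of the window \cite{KT}.

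Our main result makes no assumption on $\cS$. It says that a surface-order upper bound for all windows already implies the exact asymptotics.

\begin{teo}\label{dichotomy}
Let $d\ge2$ and let $\cX$ be stationary and isotropic, with local second moments. The following are equivalent.
\begin{enumerate}
\item[a)] For every Caccioppoli set $\Omega$, $\Var\cX(L\Omega)=O(L^{d-1})$ as $L\to\infty$.
\item[b)] There is $C$ such that $\Var\cX(\Omega)\le C\Per(\Omega)$ for all Caccioppoli sets $\Omega$.
\item[c)] $\cS=s(|\omega|)\,d\omega$ with $s(t)\le Ct$ and $\int_0^\infty s(t)t^{-2}dt<\infty$, and \eqref{law} holds for every $u\in\BV(\R^d)\cap L^\infty(\R^d)$.
\end{enumerate}
Without isotropy, \textup{a)} and \textup{b)} are still equivalent, and they imply $\cS\le C|\omega|\,d\omega$.
\end{teo}

Mild information at the two ends of the spectrum makes the criterion explicit.

\begin{cor}\label{explicit}
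In the setting of Theorem~\ref{dichotomy}, suppose that $\cS$ has a bounded density outside some ball, and that near the origin it has a density comparable to a nondecreasing function of $|\omega|$. Then \textup{a)--c)} hold if and only if
\[
\cS=s(|\omega|)\,d\omega,\qquad s\in L^\infty(0,\infty),\qquad\int_0^1\frac{s(t)}{t^2}\,dt<\infty .
\]
In that case \eqref{law} holds for every $u\in\BV(\R^d)$ satisfying \eqref{U}.
\end{cor}

\begin{rem}
Any singular part of $\cS$ rules out a), even if it is far from the origin. For example, the stationary lattice with Gaussian perturbations has spectral atoms \cite{Ya}, so after a uniform random rotation its spectral measure charges spheres. Its variance in balls is $O(L^{d-1})$, but this fails in some window of finite perimeter. The window can be taken bounded and open; see Remark~\ref{bounded}.
\end{rem}

\begin{rem}
We do not have an explicit description of all admissible weights. The Dini condition is sufficient. The conditions $\sigma(t)\le Ct$ and $\int\sigma(t)t^{-2}dt<\infty$ are necessary, but Remark~\ref{comb} shows that they are not sufficient.
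\end{rem}

Finally, the three regimes treated in \cite{ALMO} extend to anisotropic processes and unbounded functions.

\begin{cor}\label{types}
Let $d\ge1$ and let $\cX$ be stationary, with a bounded structure function $s$. Suppose that $s(t\theta)=t^\alpha a(\theta)+o(t^\alpha)$ as $t\to0$, uniformly in $\theta\in\mathbb S^{d-1}$, with $a$ continuous. Let $u\in\BV(\R^d)$ satisfy \eqref{U}. Then, as $L\to\infty$:
\begin{enumerate}
\item[i)] if $\alpha>1$ and $\theta\mapsto s(t\theta)$ is continuous for almost every $t$, then $L^{1-d}\Var\cX_L(u)\to\cJ_s(u)$;
\item[ii)] if $\alpha=1$, then
$\displaystyle\frac{\Var\cX_L(u)}{L^{d-1}\log L}\to\frac1{2\pi^2}\int_{J_u}(u^+-u^-)^2a(\nu_u)\,d\cH^{d-1}$;
\item[iii)] if $0<\alpha<1$, then
$\displaystyle\frac{\Var\cX_L(u)}{L^{d-\alpha}}\to\int_{\R^d}|\widehat u(\omega)|^2|\omega|^\alpha a(\omega/|\omega|)\,d\omega<\infty$.
\end{enumerate}
\end{cor}

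\subsection{Spherical averages}
The proofs concern the function
\[
f_u(r)=r^2\int_{|\xi|=r}|\widehat u(\xi)|^2\,d\cH^{d-1}(\xi),
\]
because, for every weight $\sigma$,
\begin{equation}\label{polar}
\cE_R^\sigma(u)=\int_0^\infty f_u(Rt)\,\frac{\sigma(t)}{t^2}\,dt .
\end{equation}
The formula of \cite{BG} gives the Ces\`aro limit of $f_u$. This is enough for Theorem~\ref{teoA}, but it does not prevent $f_u(R\,\cdot)$ from concentrating on sets of small measure.

For indicators of convex or $C^{1,1/2}$ domains, $f_u$ is bounded, by Brandolini, Hofmann and Iosevich \cite{BHI}. Iosevich, Merlo and Mourgoglou \cite{IMM} recently showed that boundedness persists for $C^{1,1/4}$ domains and fails in every lower H\"older class. Our substitute is Proposition~\ref{UI}: for \emph{every} bounded BV function, the dilates $f_u(R\,\cdot)$ are uniformly integrable against every admissible weight.

\section{Admissible weights}\label{sec:weights}

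For $u\in L^1(\R^d)$ put
\[
N_\rho(u)=\rho\int_{\rho\le|\xi|<2\rho}|\widehat u|^2\,d\xi,\qquad [u]^2=\limsup_{\rho\to\infty}N_\rho(u).
\]
Thus $[\,\cdot\,]$ is a seminorm with values in $[0,\infty]$. For $|\xi|\ge\rho$, the mean of $|e^{2\pi ih\cdot\xi}-1|^2$ over $|h|\le1/\rho$ is bounded below. Plancherel's theorem and a dyadic decomposition give
\begin{equation}\label{shell}
N_\rho(u)\le C\sup_{0<|h|\le1/\rho}\frac{\|\Delta_hu\|_2^2}{|h|},\qquad
\cE_R^\sigma(u)\le\sum_{j\in\Z}2^{-j}N_{2^jR}(u)\sup_{[2^j,2^{j+1})}\sigma .
\end{equation}
Since $N_\rho(u)\le C\rho^{d+1}\|u\|_1^2$, finiteness of $[u]$ implies $\sup_\rho N_\rho(u)<\infty$. In that case dominated convergence gives, for Dini weights,
\begin{equation}\label{dini}
\limsup_{R\to\infty}\cE_R^\sigma(u)\le\|\sigma\|_D\,[u]^2 .
\end{equation}
For $\sigma(t)=\min(t^2,1)$ we have $\|\Delta_hu\|_2^2\le C|h|\,\cE^\sigma_{1/|h|}(u)$. Hence
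\begin{equation}\label{equiv}
[u]^2\asymp\limsup_{h\to0}\|\Delta_hu\|_2^2/|h| .
\end{equation}

Now let $u\in\BV$ with $|u|\le M$, and let $E_\tau$ be its level sets, as in Appendix~\ref{app}. Since $u=\int_{-M}^M\operatorname{sgn}(\tau)\chi_{E_\tau}\,d\tau$, Minkowski's inequality gives, for any weight,
\begin{equation}\label{layer}
\cE_R^\sigma(u)^{1/2}\le\int_{-M}^M\cE_R^\sigma(\chi_{E_\tau})^{1/2}\,d\tau .
\end{equation}

\begin{lem}\label{upper}
Dini weights are admissible. If $\sigma$ is admissible, then
\[
\cE_R^\sigma(u)\le C\|u\|_\infty\|u\|_{\BV}\qquad\text{for all }R>0,\ u\in\BV\cap L^\infty .
\]
\end{lem}

\begin{proof}
The first claim follows from \eqref{shell} and $\|\Delta_h\chi_E\|_2^2\le|h|\Per(E)$. If $\sigma$ is admissible, then $\cE_R^\sigma(\chi_E)=R^{1-d}\cE_1^\sigma(\chi_{RE})\le C\Per(E)$. Insert this in \eqref{layer}, and use Cauchy--Schwarz and the coarea formula.
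\end{proof}

Necessary conditions come from testing on stacks of plates. For $p>0$, an integer $N\ge1$ and $\ell=Np$, let
\[
P=(0,\ell)^{d-1}\times\bigcup_{m=0}^{N-1}\bigl(mp,(m+\tfrac12)p\bigr).
\]
Then $\Per(P)\le(d+1)\ell^d/p$, and
\[
|\widehat{\chi_P}(\xi)|=\frac{|\sin(\pi p\xi_d/2)|}{\pi|\xi_d|}\,
\frac{|\sin(\pi Np\xi_d)|}{|\sin(\pi p\xi_d)|}\,
\prod_{i<d}\frac{|\sin(\pi\ell\xi_i)|}{\pi|\xi_i|}.
\]
Consequently, for every odd $n\ge1$,
\begin{equation}\label{plates}
|\widehat{\chi_P}(\xi)|\ge c_d\,\ell^d/n\qquad\text{if }|\xi-ne_d/p|\le1/(2\ell).
\end{equation}

\begin{lem}\label{necessary}
Let $S$ be a positive Borel measure on $\R^d$, and let $V(E)=\int|\widehat{\chi_E}|^2dS$. Suppose that $V(E)\le C_0(1+\Per(E))$ for all bounded Caccioppoli sets. Then
\[
S\le C|\omega|\,d\omega,\qquad\int|\omega|^{-d-1}dS<\infty,
\]
and $V(E)\le C_0\Per(E)$ for all Caccioppoli sets. In particular, an admissible weight satisfies $\sigma(t)\le Ct$ almost everywhere and $\int_0^\infty\sigma(t)t^{-2}dt<\infty$.
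\end{lem}

\begin{proof}
Testing on small balls shows that $S$ is locally finite. Testing on large balls shows that $S(\{0\})=0$, because $V(E)\ge|E|^2S(\{0\})$.

Given $\omega\ne0$, take $p=1/|\omega|$ and rotate $P$ so that $e_d$ becomes $\omega/|\omega|$. By \eqref{plates} with $n=1$,
\[
\ell^d\,S\bigl(B(\omega,1/(2\ell))\bigr)\le C(\ell^{-d}+|\omega|).
\]
Letting $N\to\infty$, we see that the lower derivative of $S$ at every $\omega\neq0$ is at most $C|\omega|$. The differentiation theorem for Radon measures \cite[Theorem 2.12]{Mat} gives $S\le C|\omega|\,d\omega$.

Let $E$ be bounded. The measure $|\widehat{\chi_E}|^2S$ is finite and absolutely continuous. By the Riemann--Lebesgue lemma,
\[
V\Bigl(\bigcup_{j=1}^n(E+jx)\Bigr)\to nV(E)\qquad\text{as }|x|\to\infty .
\]
Thus $nV(E)\le C_0(1+n\Per(E))$ for all $n$, so $V(E)\le C_0\Per(E)$. For unbounded $E$, apply this to $E\cap B(0,r)$ and use Fatou's lemma.

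Finally, if $B$ is the unit ball, the bound for $V(RB)$ reads
\[
\int R^{d+1}|\widehat{\chi_B}(R\omega)|^2\,dS(\omega)\le C .
\]
By the asymptotics of Bessel functions, the mean of the integrand over $R\in[0,T]$ tends to $c|\omega|^{-d-1}$ as $T\to\infty$, with $c>0$. Fatou's lemma finishes the proof.
\end{proof}

\begin{rem}\label{comb}
Let $\sigma(t)=t$ if $|4^kt-n|\le2^{-k-1}$ for some $k\ge1$ and some odd $n\in[1,2^k]$, and let $\sigma(t)=0$ otherwise. Then $\sigma(t)\le\min(t,1)$ and $\int\sigma(t)t^{-2}dt\le C\sum k2^{-k}<\infty$. However, for $p=4^k$ and $N=2^k$, \eqref{plates} gives
\[
\int|\widehat{\chi_P}|^2\sigma\,d\omega\ge c\sum_{n\le2^k,\ n\text{ odd}}\frac{\ell^{2d}}{n^2}\,\frac np\,\ell^{-d}\ge c'k\Per(P).
\]
So $\sigma$ is not admissible.
\end{rem}

\section{Uniform integrability of the spherical averages}

Let $\cG$ be the set of $v\in L^1(\R^d)$ such that
\[
\int_0^\infty(f_v(r)-K)_+\,\frac{dr}r<\infty\qquad\text{for some constant }K .
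\]
It is invariant under rigid motions, and it is a vector space because $f_{v+w}\le2f_v+2f_w$. Since $f_v(r)\le Cr^{d+1}\|v\|_1^2$, only $r\ge1$ matters. Also $L^1\cap H^1\subset\cG$, because $\int f_v\,dr=\int|\xi|^2|\widehat v|^2d\xi$.

We first show that a function with a single, nearly flat discontinuity belongs to $\cG$. Let $d\ge2$, write $x=(y,z)$ and $\xi=(\xi',\xi_d)$ in $\R^{d-1}\times\R$, and set $\mathcal C=\{\xi:|\xi'|\le|\xi|/2\}$. We call $\gamma\in C_c^1(\R^{d-1})$ \emph{flat} if $|\nabla\gamma|\le1/(4\sqrt d)$.

The separate treatment of directions near the normal, where spherical averages are bounded, comes from \cite{BHI}; see also \cite{IMM}. We prove the version we need by a Rellich-type flux identity. For the remaining directions we use the classical device of averaging $L^2$ norms of projections.

\begin{lem}\label{graph}
Let $\gamma$ be flat, let $b\in L^2(\R^{d-1})$ be real and compactly supported, and let $\mu$ be the image of $b(y)\,dy$ under $y\mapsto(y,\gamma(y))$. Then
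\[
\sup_{r>0}\int_{\mathcal C\cap\{|\xi|=r\}}|\widehat\mu|^2\,d\cH^{d-1}\le C\|b\|_2^2,
\qquad
\int_{\R^d\setminus\mathcal C}|\widehat\mu(\xi)|^2\,\frac{d\xi}{|\xi|}\le C\|b\|_2^2 .
\]
\end{lem}

\begin{proof}
Fix $r$. Let $D=\{\eta\in\R^{d-1}:|\eta|\le r/2\}$ and $\lambda(\eta)=\sqrt{r^2-|\eta|^2}$. For $g\in L^2(D)$ put
\[
F(y,z)=\int_De^{2\pi i(y\cdot\eta+z\lambda(\eta))}g(\eta)\,d\eta,\qquad Tg(y)=F(y,\gamma(y)).
\]
The norm $M$ of $T:L^2(D)\to L^2(\R^{d-1})$ is finite. Indeed, $Tg$ is the inverse Fourier transform of $g$ outside the compact support of $\gamma$, and $|Tg|\le|D|^{1/2}\|g\|_2$ everywhere. We claim that $M^2\le2$.

Since $\Delta F=-4\pi^2r^2F$, the smooth field $W=(W',W_d)=\frac1{2\pi}\operatorname{Im}(\overline F\,\nabla F)$ has zero divergence. Therefore
\[
\divergence_y\int_0^{\gamma(y)}W'(y,z)\,dz=(\nabla\gamma\cdot W'-W_d)(y,\gamma(y))+W_d(y,0).
\]
The left-hand side is the divergence of a compactly supported $C^1$ field. Integrating in $y$ and using Plancherel's theorem on $z=0$, we get
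\[
\operatorname{Re}\int\overline{Tg}\,\bigl(T(\lambda g)-\nabla\gamma\cdot T(\eta g)\bigr)\,dy=\int_D\lambda|g|^2\,d\eta\le r\|g\|_2^2 ,
\]
where $T$ acts on $\eta g$ componentwise. Write $T(\lambda g)=r\,Tg-T((r-\lambda)g)$. On $D$ we have $0\le r-\lambda\le r/4$ and $|\eta|\le r/2$, while $|\nabla\gamma|\le1/4$. Hence
\[
r\|Tg\|_2^2\le r\|g\|_2^2+\Bigl(\frac r4+\frac r8\Bigr)M^2\|g\|_2^2 .
\]
This gives $M^2\le1+\frac38M^2$, and the claim follows.

Now $\widehat\mu(\eta,\lambda(\eta))=T^*b(\eta)$, and surface measure on the upper cap is $(r/\lambda)\,d\eta\le2\,d\eta$. The lower cap contributes the same amount because $b$ is real. This proves the first estimate.

For the second, fix $i<d$ and $|a|\le2\sqrt d$. The map $y\mapsto y+a\gamma(y)e_i$ is a $C^1$ diffeomorphism of $\R^{d-1}$ with Jacobian at least $1/2$. The image of $b\,dy$ under this map has Fourier transform $\eta\mapsto\widehat\mu(\eta,a\eta_i)$. By Plancherel's theorem,
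\[
\int_{\R^{d-1}}|\widehat\mu(\eta,a\eta_i)|^2\,d\eta\le2\|b\|_2^2 .
\]
Integration in $a$ yields
\[
\int_{|\xi_d|\le2\sqrt d\,|\xi_i|}|\widehat\mu(\xi)|^2\,\frac{d\xi}{|\xi_i|}\le8\sqrt d\,\|b\|_2^2 .
\]
These $d-1$ regions cover $\R^d\setminus\mathcal C$, and $|\xi_i|\le|\xi|$.
\end{proof}

\begin{lem}\label{model}
If $\gamma$ is flat and $\zeta\in C_c^\infty(\R^d)$ is real, then $v=\zeta\chi_{\{z>\gamma(y)\}}$ belongs to $\cG$.
\end{lem}

\begin{proof}
We have $\partial_iv=\mu_i+g_i$, where $g_i=\partial_i\zeta\,\chi_{\{z>\gamma(y)\}}\in L^2$, and $\mu_i$ is as in Lemma~\ref{graph}, with $b$ the $i$-th component of $\zeta(y,\gamma(y))(-\nabla\gamma(y),1)$. By the first estimate of that lemma,
\[
4\pi^2f_v(r)=\int_{|\xi|=r}|\widehat{Dv}|^2\,d\cH^{d-1}
\le K+2\sum_{i=1}^d\int_{|\xi|=r}\bigl(\chi_{\R^d\setminus\mathcal C}|\widehat{\mu_i}|^2+|\widehat{g_i}|^2\bigr)\,d\cH^{d-1}.
\]
The last sum is integrable against $dr/r$ on $[1,\infty)$, by the second estimate and Plancherel's theorem.
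\end{proof}

\begin{lem}\label{approx}
For every Caccioppoli set $E\subset\R^d$ and $\varepsilon>0$ there is $v\in\cG\cap\BV$ with $\|\chi_E-v\|_\infty\le4$ and $\|\chi_E-v\|_{\BV}\le5\varepsilon$.
\end{lem}

\begin{proof}
If $d=1$, then $f_{\chi_E}$ is bounded and we take $v=\chi_E$. Let $d\ge2$.

Near any of its points, a $C^1$ hypersurface agrees, after a rigid motion, with the graph of a flat function. To see this, write it as a graph over the tangent plane and multiply the graph function by a cutoff at a small scale. By De Giorgi's theorem and inner regularity, there are disjoint compact sets $K_1,\dots,K_n\subset\partial^*E$ with
\[
\cH^{d-1}\Bigl(\partial^*E\setminus\bigcup K_i\Bigr)<\varepsilon,
\]
such that each $K_i$ lies in a rigid image $\Gamma_i$ of a flat graph. Let $H_i$ be the corresponding epigraph and $n_i$ its inner unit normal. On $K_i$ we have $D\chi_E=j_in_i\,\cH^{d-1}$ with $j_i=\pm1$. Put $j_i=0$ on $\Gamma_i\setminus K_i$.

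Choose $\zeta_i\in C_c^\infty(\R^d)$ with disjoint supports, $|\zeta_i|\le1$ and $\|\zeta_i-j_i\|_{L^1(\Gamma_i)}<\varepsilon/n$. By Lemma~\ref{model}, $v_0=\sum\zeta_i\chi_{H_i}\in\cG$. The function $w=\chi_E-v_0$ satisfies $|w|\le2$, and the singular part of $Dw$ has mass at most $2\varepsilon$.

Let $\phi_\delta$ be a standard mollifier and $v=v_0+w*\phi_\delta$. Then $v\in\cG$, because $w*\phi_\delta\in L^1\cap H^1$. Moreover $\chi_E-v=w-w*\phi_\delta$ is bounded by $4$. If $\nabla w$ is the density of the absolutely continuous part of $Dw$, then
\[
\|w-w*\phi_\delta\|_{\BV}\le4\varepsilon+\|\nabla w-\nabla w*\phi_\delta\|_1\le5\varepsilon
\]
for small $\delta$.
\end{proof}

\begin{pro}\label{UI}
Let $\sigma$ be admissible and $u\in\BV\cap L^\infty$. For Borel sets $A\subset(0,\infty)$,
\[
\sup_{R>0}\cE_R^{\sigma\chi_A}(u)\longrightarrow0\qquad\text{as}\quad\int_A\frac{\sigma(t)}{t^2}\,dt\to0 .
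\]
\end{pro}

\begin{proof}
Take arbitrary $R_n>0$ and sets $A_n$ with $\int_{A_n}\sigma(t)t^{-2}dt\to0$, and write $q_n(u)=\cE_{R_n}^{\sigma\chi_{A_n}}(u)^{1/2}$. We must show that $q_n(u)\to0$.

First let $v\in\cG$. By \eqref{polar} and the bound $\sigma(t)\le Ct$ of Lemma~\ref{necessary},
\[
q_n(v)^2\le K\int_{A_n}\frac{\sigma(t)}{t^2}\,dt+C\int_0^\infty(f_v(r)-K)_+\,\frac{dr}r
\]
for every $K>0$. Letting $n\to\infty$ and then $K\to\infty$ gives $q_n(v)\to0$.

Next let $E$ be a Caccioppoli set, and take $v$ from Lemma~\ref{approx}. By Lemma~\ref{upper},
\[
q_n(\chi_E)\le q_n(v)+\cE^\sigma_{R_n}(\chi_E-v)^{1/2}\le q_n(v)+C\sqrt\varepsilon .
\]
Hence $q_n(\chi_E)\to0$.

For general $u$, \eqref{layer} gives $q_n(u)\le\int_{-M}^Mq_n(\chi_{E_\tau})\,d\tau$. The integrand tends to zero for almost every $\tau$, and it is bounded by the integrable function $C\Per(E_\tau)^{1/2}$. Dominated convergence applies.
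\end{proof}

\section{Spectral asymptotic formulas for the jump}

We start with smooth multipliers. The next proof adapts the blow-up argument used for the heat kernel in \cite{MPPP,BG}.

\begin{lem}\label{smooth}
Let $u\in\BV$, and let $F,G:\R\to\R$ be Lipschitz, with $F(0)=G(0)=0$ and $F$ bounded. Put $v=F(u)$ and $w=G(u)$, and write $v^\pm=F(u^\pm)$ and $w^\pm=G(u^\pm)$ on $J_u$. For real $\varphi\in C_c^\infty(\R^d\setminus\{0\})$,
\[
\lim_{R\to\infty}R\operatorname{Re}\int\widehat v\,\overline{\widehat w}\,\varphi(\xi/R)\,d\xi
=\int_{J_u}(v^+-v^-)(w^+-w^-)\,c_\varphi(\nu_u)\,d\cH^{d-1}.
\]
\end{lem}

\begin{proof}
Both sides depend only on the even part of $\varphi$, so assume that $\varphi$ is even. Define a real Schwartz field $Y$ by $\widehat Y(\xi)=i\xi\varphi(\xi)/(2\pi|\xi|^2)$, and let $Y_R(x)=R^dY(Rx)$. The Fourier transform of $\divergence(v*Y_R)$ is $-R\varphi(\xi/R)\widehat v(\xi)$, so
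\[
R\int\widehat v\,\overline{\widehat w}\,\varphi(\xi/R)\,d\xi=\int(v*Y_R)\cdot dDw .
\]
The functions $v*Y_R(x)=\int v(x-y/R)Y(y)\,dy$ are uniformly bounded, and $\int Y=0$. Thus $v*Y_R(x)\to0$ if $u$ has an approximate limit at $x$. If $x\in J_u$ and $\nu=\nu_u(x)$, then
\[
v*Y_R(x)\to(v^+-v^-)\int_{y\cdot\nu<0}Y(y)\,dy .
\]
These two cases cover $|Dw|$-almost every point.

The function $H(\tau)=\int_{y\cdot\nu<\tau}Y\cdot\nu\,dy$ is Schwartz, with
\[
\widehat H(t)=\frac{\nu\cdot\widehat Y(t\nu)}{2\pi it}=\frac{\varphi(t\nu)}{4\pi^2t^2}.
\]
Hence $H(0)=c_\varphi(\nu)$. On $J_u$ we have $Dw=(w^+-w^-)\nu_u\,\cH^{d-1}$, and dominated convergence gives the result.
\end{proof}

Let $u_k=\max(-k,\min(u,k))$ and $w_k=u-u_k$. Truncation is also the way unbounded functions are handled in \cite{HP}.

\begin{lem}\label{trunc}
A function $u\in\BV$ satisfies \eqref{U} if and only if $[w_k]\to0$.
\end{lem}

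\begin{proof}
Since $|\Delta_hw_k|\le|\Delta_hu|$, for every $M>0$ we have
\[
\|\Delta_hw_k\|_2^2\le M|h|\,\|w_k\|_{\BV}+\int_{\{|\Delta_hu|>M\}}|\Delta_hu|^2\,dx .
\]
Divide by $|h|$ and let $h\to0$, $k\to\infty$ and $M\to\infty$, in this order. As $\|w_k\|_{\BV}\to0$, \eqref{U} and \eqref{equiv} give $[w_k]\to0$.

Conversely, $|\Delta_hu_k|\le2k$, so $|\Delta_hu|\le2|\Delta_hw_k|$ wherever $|\Delta_hu|>4k$. Use \eqref{equiv} again.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{fourier}.}
\emph{Part i).} Lemma~\ref{smooth} gives \eqref{formula} for $s\in C_c^\infty(\R^d\setminus\{0\})$. For a compact interval $I\subset(0,\infty)$, the weight $\chi_I$ is Dini, so $\cE_R^{\chi_I}(u)$ is bounded in $R$. By uniform approximation, \eqref{formula} holds for $s\in C_c(\R^d\setminus\{0\})$.

For general $s$ we use the Scorza-Dragoni argument. The map $t\mapsto s(t\,\cdot)$, defined almost everywhere with values in the separable space $C(\mathbb S^{d-1})$, is measurable. By Lusin's theorem, it is continuous on a compact set $K\subset(0,\infty)$ for which $\int_{K^c}\sigma(t)t^{-2}dt$ is as small as we wish. Then $s$ is continuous on $\{|\omega|\in K\}$; let $M$ be the maximum of $|s|$ there.

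Fix a compact interval $I\subset(0,\infty)$ whose interior contains $K$, and let $O$ be open with $K\subset O\subset I$. Tietze's theorem gives a continuous $\varphi$ with $|\varphi|\le M$ that equals $s$ for $|\omega|\in K$ and vanishes for $|\omega|\notin O$. Thus
\[
|s-\varphi|\le\kappa:=\sigma\chi_{K^c}+M\chi_{O\setminus K}.
\]
Since \eqref{formula} holds for $\varphi$,
\[
\limsup_{R\to\infty}|\cE_R^s(u)-\cJ_s(u)|\le\sup_R\cE_R^\kappa(u)+\frac{\cJ(u)}{2\pi^2}\int_0^\infty\frac{\kappa(t)}{t^2}\,dt .
\]
Apply Proposition~\ref{UI} to $\sigma$ and to $\chi_I$. Choosing first $K$ and then $O$, we make the right-hand side arbitrarily small.

\smallskip
\emph{Part ii).} Part i) with $s=\chi_{[1,2)}$ gives $[u_k]^2=\cJ(u_k)/(4\pi^2)$. By Lemma~\ref{trunc}, $[u]<\infty$ and $[u_k]\to[u]$. Monotone convergence yields $\cJ(u)=4\pi^2[u]^2<\infty$, and dominated convergence yields $\cJ_s(u_k)\to\cJ_s(u)$. By Cauchy--Schwarz and \eqref{dini},
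\[
\limsup_{R\to\infty}|\cE_R^s(u)-\cE_R^s(u_k)|\le\|\sigma\|_D\,[w_k]\,[u+u_k],
\]
which tends to zero as $k\to\infty$. Since \eqref{formula} holds for each $u_k$, it holds for $u$.

\smallskip
\emph{Part iii).} Let $\varphi$ be a weight in $C_c^\infty(0,\infty)$. Lemma~\ref{smooth}, applied to the pair $u_k$ and $u+w_k$, gives
\begin{equation}\label{pyth}
\lim_{R\to\infty}\bigl(\cE_R^\varphi(u)-\cE_R^\varphi(w_k)\bigr)=\cJ_\varphi(u)-\cJ_\varphi(w_k).
\end{equation}
As $\cJ(u)<\infty$, dominated convergence gives $\cJ(w_k)\to0$. It follows that
\begin{equation}\label{lsc}
\liminf_{R\to\infty}\cE_R^\varphi(u)\ge\cJ_\varphi(u).
\end{equation}
By approximation from below, \eqref{lsc} holds for every continuous weight.

We may assume that $s$ is continuous. Indeed, take $g\in C_c(1,2)$ with $g\ge0$ and $\int g=1$, and put $\tilde s(t)=\int\lambda s(t/\lambda)g(\lambda)\,d\lambda$. This weight is continuous, $c_{\tilde s}=c_s$, and $\cE_R^{\tilde s}(u)=\int\cE^s_{\lambda R}(u)g(\lambda)\,d\lambda$.

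Now choose a nonzero $\varphi\in C_c^\infty(0,\infty)$ with $0\le\varphi\le s$. The hypothesis and \eqref{lsc} for $s-\varphi$ give $\limsup_R\cE_R^\varphi(u)\le\cJ_\varphi(u)$. By \eqref{pyth},
\[
\limsup_{R\to\infty}\cE_R^\varphi(w_k)\le\cJ_\varphi(w_k).
\]
The function $\chi_{[1,2)}$ is bounded by a multiple of a finite sum of dilates of $\varphi$. Therefore $[w_k]^2\le C\cJ(w_k)\to0$, and Lemma~\ref{trunc} gives \eqref{U}. \qed

\section{Applications to hyperuniform point processes}

Since $\cS$ may be singular and the test functions are rough, we first justify the variance formula.

\begin{lem}\label{L1}
The identity \eqref{var} holds, with values in $[0,\infty]$, for every real Borel function $u\in L^1(\R^d)$.
\end{lem}

\begin{proof}
For $\phi\in C_c^\infty$ we have $\cX(u*\phi)=\int u(y)\cX(\phi(\cdot-y))\,dy$. Polarization of \eqref{var} and Fubini's theorem give $\Var\cX(u*\phi)=\int|\widehat u\,\widehat\phi|^2d\cS$.

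Let $\phi_\delta$ be a standard mollifier. By Campbell's formula, $\cX(u*\phi_\delta)\to\cX(u)$ in $L^1(\mathbb P)$, and all these variables have the same mean. If $\int|\widehat u|^2d\cS<\infty$, the family is Cauchy in $L^2(\mathbb P)$ as $\delta\to0$, and \eqref{var} follows. If $\Var\cX(u)<\infty$, stationarity and Minkowski's inequality give $\Var\cX(u*\phi_\delta)\le\Var\cX(u)$. Then $\int|\widehat u|^2d\cS<\infty$ by Fatou's lemma, and we are in the previous case.
\end{proof}

In particular, if $\cS=s(\omega)\,d\omega$, then
\begin{equation}\label{scaling}
\Var\cX_L(u)=L^{d-1}\cE_L^s(u).
\end{equation}

\noindent\textbf{Proof of Theorem~\ref{dichotomy}.}
Clearly each of b) and c) implies a). Assume b). By Lemmas~\ref{L1} and~\ref{necessary}, $\cS\le C|\omega|\,d\omega$ and $\int|\omega|^{-d-1}d\cS<\infty$. If $\cX$ is isotropic, the density of $\cS$ can be taken radial, and it is an admissible weight. Theorem~\ref{fourier} i) and \eqref{scaling} then give c).

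It remains to show that a) implies b), and here we do not use isotropy. Suppose that b) fails. By Lemma~\ref{necessary}, there are bounded Caccioppoli sets $E_k$ with
\[
\Var\cX(E_k)\ge8^k(1+\Per(E_k)).
\]
Define $L_k$ by $L_k^{d-1}=2^k(1+\Per(E_k))$, so that $L_k\to\infty$. Let $F_k$ be translates of $L_k^{-1}E_k$ with disjoint closures. Then $\Per(F_k)\le2^{-k}$, and $\sum|F_k|<\infty$ by the isoperimetric inequality. Hence
\[
\Omega_I=\bigcup_{k\in I}F_k
\]
is a Caccioppoli set for every $I\subset\mathbb N$.

The functional $q_k(u)=(L_k^{1-d}\Var\cX_{L_k}(u))^{1/2}$ is a translation invariant seminorm with values in $[0,\infty]$, and $q_k(\chi_{F_k})\ge2^k$. By the triangle inequality, for every $I$,
\[
\max\bigl\{q_k(\chi_{\Omega_{I\cup\{k\}}}),\,q_k(\chi_{\Omega_{I\setminus\{k\}}})\bigr\}\ge2^{k-1}.
\]
Choose $I$ at random by independent fair coin tosses. Each event $\{q_k(\chi_{\Omega_I})\ge2^{k-1}\}$ has probability at least $1/2$. So, with probability at least $1/2$, infinitely many of them occur. For any such $I$,
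\[
\limsup_{L\to\infty}L^{1-d}\Var\cX(L\Omega_I)=\infty ,
\]
and a) fails. \qed

\begin{rem}\label{bounded}
If $\cS\le C|\omega|\,d\omega$ fails for every $C$, then a) fails for a bounded open set. When $\cS(\{0\})>0$, a ball will do. Otherwise the proof of Lemma~\ref{necessary} shows that the $E_k$ can be taken to be stacks of plates. These satisfy $(\operatorname{diam}P)^{d-1}\le C\Per(P)$, so the diameters of the $F_k$ are summable, and all the $F_k$ can be placed in a bounded region. A comparable superposition of oscillating pieces is used for spherical averages in \cite{IMM}.
\end{rem}

\noindent\textbf{Proof of Corollary~\ref{explicit}.}
If c) holds, then $s(t)\le Ct$. Together with the hypothesis at infinity, this makes $s$ bounded, and the integral condition is part of c).

Conversely, suppose that $s$ is bounded, $\int_0^1s(t)t^{-2}dt<\infty$, and $s\asymp m$ near the origin with $m$ nondecreasing. Since
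\[
2^{-j}m(2^{j+1})\le4\int_{2^{j+1}}^{2^{j+2}}\frac{m(t)}{t^2}\,dt ,
\]
$s$ is a Dini weight after a modification on a null set. Apply Theorem~\ref{fourier} ii) and \eqref{scaling}. \qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{types}.}
In all cases $|s(\omega)|\le C\min(|\omega|^\alpha,1)$. For $\alpha>1$ this majorant is a Dini weight, and i) follows from Theorem~\ref{fourier} ii).

For $\alpha<1$, the bound $\sup_\rho N_\rho(u)<\infty$ gives $\int|\widehat u|^2|\omega|^\alpha d\omega<\infty$. Then iii) follows from \eqref{scaling} by dominated convergence.

Let $\alpha=1$. The function $a$ is even because $\cS$ is symmetric. Put
\[
s_0(\omega)=|\omega|\,a(\omega/|\omega|)\,\chi_{\{|\omega|<1\}},\qquad\psi=s_0\,\chi_{\{|\omega|\ge1/2\}} .
\]
Then $\cE_L^{s_0}(u)=\sum_{j\ge0}\cE^\psi_{2^{-j}L}(u)$. We have $\cE_\rho^\psi(u)=O(\rho^{d+1})$ for all $\rho>0$, and $\cE_\rho^\psi(u)\to\cJ_\psi(u)$ as $\rho\to\infty$ by Theorem~\ref{fourier}. Therefore
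\[
\frac{\cE_L^{s_0}(u)}{\log L}\to\frac{\cJ_\psi(u)}{\log2}=\frac1{2\pi^2}\int_{J_u}(u^+-u^-)^2a(\nu_u)\,d\cH^{d-1}.
\]
For each $\varepsilon>0$, $|s-s_0|$ is at most $\varepsilon|\omega|\chi_{\{|\omega|<1\}}$ plus a Dini weight. By the last formula with $a=1$ and by \eqref{dini}, its contribution to $\cE_L^s(u)$ is at most $C\varepsilon\log L+O(1)$ for large $L$. This proves ii). \qed

\appendix
\section{Facts about functions of bounded variation}\label{app}

The following results can be found in \cite[Chapter 3]{AFP} and \cite[Part II]{Mag}. Let $u\in\BV(\R^d)$.

\subsubsection*{Translations and level sets}
One has $\|\Delta_hu\|_1\le|h|\,\|u\|_{\BV}$. Put $E_\tau=\{u>\tau\}$ for $\tau>0$ and $E_\tau=\{u<\tau\}$ for $\tau<0$. Almost every $E_\tau$ is a Caccioppoli set, and the coarea formula states that $\|u\|_{\BV}=\int_\R\Per(E_\tau)\,d\tau$. In particular $\|w_k\|_{\BV}=\int_{|\tau|>k}\Per(E_\tau)\,d\tau\to0$.

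\subsubsection*{Jump points}
Outside an $\cH^{d-1}$-null set, every $x$ is of one of two kinds. Either $u(x+ry)$ converges in $L^1_{\rm loc}(dy)$ to a constant as $r\to0^+$, or $x\in J_u$ and it converges to the function equal to $u^\pm(x)$ on $\{\pm y\cdot\nu_u(x)>0\}$. The measure $|Du|$ vanishes on $\cH^{d-1}$-null sets. If $G$ is Lipschitz and $G(0)=0$, then $G(u)\in\BV$, its jump set is contained in $J_u$, and the restriction of $DG(u)$ to $J_u$ is $(G(u^+)-G(u^-))\nu_u\,\cH^{d-1}$.

\subsubsection*{Caccioppoli sets}
By De Giorgi's theorem, $D\chi_E=\nu_E\,\cH^{d-1}|_{\partial^*E}$, where $\partial^*E$ is the reduced boundary and $\nu_E$ is the inner normal. Up to a null set, $\partial^*E$ is a countable union of compact subsets of $C^1$ hypersurfaces, to which $\nu_E$ is normal. One has $\Per(E\cap B)\le\Per(E)$ for every ball $B$, and $|E|\le C\Per(E)^{d/(d-1)}$ for $d\ge2$.

\begin{thebibliography}{99}

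\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{ALMO} J.~Antezana, M.~Levi, J.~Marzo and J.~Ortega-Cerd\`a, \emph{Functions of bounded variation and point processes}, arXiv:2606.08304.

\bibitem{BG} T.~Beretti and L.~Gennaioli, \emph{Fourier transform of BV functions and applications}, arXiv:2407.13347.

\bibitem{BHI} L.~Brandolini, S.~Hofmann and A.~Iosevich, \emph{Sharp rate of average decay of the Fourier transform of a bounded set}, Geom. Funct. Anal. 13 (2003).

\bibitem{DVJ} D.~J.~Daley and D.~Vere-Jones, \emph{An Introduction to the Theory of Point Processes}, Vol.~I, 2nd ed., Springer, 2003.

\bibitem{HP} P.~Hashash and A.~Poliakovsky, \emph{Approximations in Besov spaces and jump detection of Besov functions with bounded variation}, arXiv:2403.00797.

\bibitem{IMM} A.~Iosevich, A.~Merlo and M.~Mourgoglou, \emph{Sharp decay of the spherical averages of the Fourier transform of open sets}, arXiv:2611.04426.

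\bibitem{KT} J.~Kim and S.~Torquato, \emph{Effect of window shape on the detection of hyperuniformity via the local number variance}, arXiv:1610.03922.

\bibitem{KY} M.~Krishnapur and D.~Yogeshwaran, \emph{Stationary random measures: covariance asymptotics, variance bounds and central limit theorems}, arXiv:2411.08848.

\bibitem{Mag} F.~Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Mat} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MPPP} M.~Miranda~Jr., D.~Pallara, F.~Paronetto and M.~Preunkert, \emph{Short-time heat flow and functions of bounded variation in $\R^N$}, Ann. Fac. Sci. Toulouse Math. 16 (2007).

\bibitem{Pol} A.~Poliakovsky, \emph{Jump detection in Besov spaces via a new BBM formula. Applications to Aviles--Giga-type functionals}, Commun. Contemp. Math. 20 (2018).

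\bibitem{SWY} M.~Sodin, A.~Wennman and O.~Yakir, \emph{The random Weierstrass zeta function II. Fluctuations of the electric flux through rectifiable curves}, arXiv:2211.01312.

\bibitem{Ya} O.~Yakir, \emph{Fluctuations of linear statistics for Gaussian perturbations of the lattice $\Z^d$}, arXiv:2007.11271.

\end{thebibliography}

\end{document}
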